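\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Classifying the re-factorisations of a QRT map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Kassotakis found a family of QRT maps whose horizontal and vertical involutions each split into two seed involutions. We find all such maps for pencils with a smooth member. They form three families, one for each conjugacy class of $S_3$. The known family belongs to the identity class, and the other two give new birational solutions of the braid relations of types $B_2$ and $G_2$. We also solve the finite-order conditions on seed involutions for all orders, and determine exactly when the seed involutions generate a group of zero algebraic entropy.
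\end{abstract}

\maketitle

\section{Introduction}

Two coprime biquadratics $n(x,y)$ and $d(x,y)$ span a pencil of curves, the level sets of $I=n/d$. On each horizontal line $I$ has degree two, so there is an involution $i_1$ exchanging the points at which it takes the same value. Vertical lines give an involution $i_2$. Their product $\phi=i_1\circ i_2$ is the Quispel--Roberts--Thompson (QRT) map \cite{QRT1,QRT2}.

Joshi and Kassotakis \cite{JK} asked when $i_1$ and $i_2$ split into further involutions. They attached four \emph{seed involutions} $j_1,j_2,k_1,k_2$ to $n$ and $d$, and gave necessary conditions for $j_1\circ j_2$ and $k_1\circ k_2$ to have order $N\le5$. For $N=2$ they solved these conditions and obtained a nine-parameter family with $i_1=j_1\circ j_2$ and $i_2=k_1\circ k_2$. They left the other orders open.

\subsection{Main result}
We call a QRT map \emph{re-factorisable} if $i_1$ is a product of two involutions that fix $y$ and permute the curves of the pencil, and $i_2$ is a product of two such involutions that fix $x$. We make no assumption on the form of the factors.

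Theorem \ref{thm:three} lists all re-factorisable QRT maps whose pencil has a smooth member. Besides the family of \cite{JK} there are exactly two more, each again with nine parameters. In these two families the horizontal and vertical factors come from \emph{different} pairs of curves of the pencil. Their generic maps have infinite order and are not birationally conjugate to any map of the known family. Where the known family has the relation $(j_1\circ k_2)^2=id$, which produces quadrirational maps in \cite{JK}, they have
\[
(j_1\circ k_2)^4=id,\qquad\text{respectively}\qquad (j_1\circ k_1)^3=(j_1\circ k_2)^6=id .
\]

We then settle the problem left open in \cite{JK}, without any genericity assumption. Theorem \ref{thm:orders} lists all pairs of biquadratics for which $j_1\circ j_2$ and $k_1\circ k_2$ both have finite order greater than one. It contains a \emph{tetrahedral} family of elliptic pencils that realises every pair of orders except $(2,2)$. Theorem \ref{thm:entropy} gives a necessary and sufficient condition for all words in the seed involutions to have zero algebraic entropy. It follows that, on an elliptic pencil, orders other than $(2,2)$ give either a finite group or a group containing non-integrable maps.

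\subsection{Background}
When the pencil has a smooth member, blowing up its base points gives a rational elliptic surface on which $\phi$ is a translation \cite{Ts,Du}. Maps that permute the fibres appeared in \cite{HBQC,HKY} and are known as HKY maps. Kassotakis and Joshi \cite{KJ} constructed $9$- and $13$-parameter families of them from involutions that send $I$ to $-I$. Roberts and Jogia \cite{RJ} characterised, by an equality of discriminants, the maps that fix one coordinate and send one biquadratic curve to another. Our Lemma \ref{lem:one}, which concerns a single QRT involution, is in substance contained in these two papers. The new point is to solve the horizontal and vertical conditions together.

Fibre-permuting automorphisms of rational elliptic surfaces are classified in \cite{CT,Ka}, independently of a biquadratic model. Other work \cite{KMQ,PSWZ,AS} writes translations as products of two involutions preserving each fibre, whereas we split the involutions themselves. For entropy \cite{BV} we rely on the results of Diller and Favre \cite{DF} and Cantat \cite{Ca}.

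\subsection{Outline of the paper}
Section 2 expresses the seed involutions as half-turns in three dimensions and proves the two classifications. Section 3 treats the dynamics of the resulting maps. Section 4 is a short discussion.

\section{QRT and seed involutions}

We work over $\C$. A biquadratic is a non-zero form of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$. We write it in affine coordinates, so a polynomial of lower degree contains lines at infinity. A \emph{change of coordinates} is a pair of M\"obius maps, one in $x$ and one in $y$. The sign $\propto$ means equality up to a non-zero constant.

For biquadratics $f,g$ put
\[
\langle f,g\rangle_x=f_xg_x-f_{xx}g-fg_{xx},\qquad D_f=\langle f,f\rangle_x .
\]
These are quartics in $y$, and $D_f$ is the discriminant of $f$ in $x$. Exchanging the variables defines quartics $\langle f,g\rangle_y$ and $D'_f$ in $x$. The biquadratic $f$ is reduced, that is, has no repeated factor, exactly when $D_f\ne0$ and $D'_f\neq0$. Also
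\begin{equation}\label{res}
4\Res_x(f,g)=\langle f,g\rangle_x^2-D_fD_g,\qquad 4\Res_y(f,g)=\langle f,g\rangle_y^2-D'_fD'_g .
\end{equation}

The quadratics
\[
\X=(X_1,X_2,X_3)^T=\Bigl(x,\ \tfrac12(x^2-1),\ \tfrac{\sqrt{-1}}2(x^2+1)\Bigr)^T
\]
are orthonormal for $\langle\,,\rangle_x$. Define $\Y$ in the same way from $y$. If $f=\X^TA\Y$ and $g=\X^TB\Y$, then
\[
\langle f,g\rangle_x=(A\Y)\cdot(B\Y),\qquad \langle f,g\rangle_y=(A^T\X)\cdot(B^T\X).
\]
The vector $\X$ parametrises the conic of isotropic vectors, $v\cdot v=0$, and this identifies the M\"obius group with $SO(3,\C)$. We use two elementary facts. Orthogonal isotropic vectors in $\C^3$ are proportional. A symmetric matrix $S$ satisfies $\Y^TS\Y\equiv0$ if and only if it is scalar.

\begin{dfn}[\cite{JK}]
The \emph{seed involutions} of $f$ are
\[
j_f(x,y)=\bigl(x-2f/f_x,\ y\bigr),\qquad k_f(x,y)=\bigl(x,\ y-2f/f_y\bigr),
\]
defined when $D_f\neq0$ and $D'_f\ne0$ respectively. For reduced $f,g$ we set
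\[
\chi_x=\frac{\langle f,g\rangle_x^2}{D_fD_g}\in\C(y),\qquad \chi_y=\frac{\langle f,g\rangle_y^2}{D'_fD'_g}\in\C(x).
\]
\end{dfn}

For fixed $y$, the map $j_f$ is the M\"obius involution that fixes the two roots of $f$. As a rotation it is the half-turn about $A\Y$.

\begin{lemma}\label{lem:order}
The M\"obius map $j_f\circ j_g$ has $\tr^2/\det=4\chi_x$. It has order $N\ge2$ if and only if $\chi_x=\cos^2(\pi l/N)$ for some $l$ coprime to $N$. The same holds for $k_f\circ k_g$ and $\chi_y$.
\end{lemma}

\begin{proof}
For $f=ax^2+bx+c$, the matrix of $j_f$ is $M_f=\left(\begin{smallmatrix}-b&-2c\\2a&b\end{smallmatrix}\right)$. We have $\det M_f=-D_f$ and $\tr(M_fM_g)=2\langle f,g\rangle_x$. A M\"obius map with multiplier $\mu$ has $\tr^2/\det=\mu+2+\mu^{-1}$, and it has order $N\geq2$ exactly when $\mu$ is a primitive $N$th root of unity.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\PP$ be a pencil without fixed component. Then $i_1$ is a product of two non-trivial birational involutions that fix $y$ and preserve $\PP$ if and only if $\PP$ has a basis $f,g$ with $\langle f,g\rangle_x=0$. Every such factorisation is $i_1=j_f\circ j_g$ for such a basis. The analogous statement holds for $i_2$.
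\end{lemma}

\begin{proof}
Suppose $\langle f,g\rangle_x=0$. Then $D_fD_g\ne0$ by \eqref{res}. The half-turns $j_f,j_g$ have orthogonal axes, so they are distinct and commute, and each sends $f/g$ to $-f/g$. Their product is non-trivial and fixes $y$ and $f/g$, so it is $i_1$.

Conversely, let $j$ be one of two factors. It is a M\"obius involution over $\C(y)$, hence a half-turn. It cannot fix $I$, since then $j=i_1$ and the other factor would be trivial. So there is a basis $f,g$ for which $j$ sends $f/g$ to $-f/g$. As $f$ and $g$ are coprime, they are eigenvectors of the half-turn with opposite eigenvalues. One of them spans the axis and the other is orthogonal to it.
\end{proof}

\begin{lemma}\label{lem:sing}
If the curve $\X^TF\Y=0$ is singular at $(x,y)$, then $\Y$ is an eigenvector of $F^TF$ and $\X$ is an eigenvector of $FF^T$. The curve is smooth if and only if $F^TF$ has three distinct eigenvalues.
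\end{lemma}

\begin{proof}
The plane spanned by $\X$ and $\partial_x\X$ is $\X^\perp$. So the curve is singular at $(x,y)$ exactly when $F\Y\in\C\X$ and $F^T\X\in\C\Y$. This gives the first claim.

Conversely, let $\Y$ be an isotropic eigenvector of $F^TF$. If $F\Y\neq0$, then $F\Y$ is isotropic and determines a singular point. If $F\Y=0$, the curve contains a horizontal line and is again singular. Finally, a symmetric matrix without isotropic eigenvectors has an orthogonal eigenbasis and no eigenspace of dimension above one. One with distinct eigenvalues has an orthogonal eigenbasis, which cannot contain an isotropic vector.
\end{proof}

\subsection{Re-factorisable pencils}

\begin{thm}\label{thm:three}
Let $\PP$ be a pencil of biquadratics with a smooth member. Its QRT map is re-factorisable if and only if, after a change of coordinates, $\PP$ has a basis
\begin{equation}\label{nf}
n=\sum_{i=1}^3\alpha_iX_iY_i,\quad d=\sum_{i=1}^3\beta_iX_{\sigma(i)}Y_i,\qquad \alpha_i^2=a+e_i,\quad\beta_i^2=b+e_i,
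\end{equation}
where $a,b\in\C$ and the other data are given by a row of this table, with $\varepsilon\in\C$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & $\sigma$ & $\eta$ & $(e_1,e_2,e_3)$\\ \hline
$1$ & $id$ & $1$ & arbitrary\\
$2$ & $(1\,2)$ & $\sqrt{-1}$ & $\varepsilon(1,-1,0)$\\
$3$ & $(1\,2\,3)$ & a primitive cube root of $1$ & $\varepsilon(1,\eta,\eta^2)$\\ \hline
\end{tabular}
\end{center}
In each case $i_1=j_1\circ j_2$ and $i_2=k_1\circ k_2$, where
\begin{equation}\label{seeds}
j_1=j_{n+d},\quad j_2=j_{n-d},\quad k_1=k_{\eta n+d},\quad k_2=k_{\eta n-d}.
\end{equation}
\end{thm}

\begin{proof}
Let $A,B$ be the matrices of $n,d$, and put $\nu=\eta^2$. The conditions $\langle n+d,n-d\rangle_x=0$ and $\langle\eta n+d,\eta n-d\rangle_y=0$ say that
\begin{equation}\label{rel}
A^TA-B^TB=c,\qquad \nu AA^T-BB^T=c'
\end{equation}
for scalars $c,c'$. Each row of the table has $e_i=\nu e_{\sigma(i)}$. Hence \eqref{nf} satisfies \eqref{rel} with $c=a-b$ and $c'=\nu a-b$, and Lemma \ref{lem:one} gives the factorisation.

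Conversely, suppose the map is re-factorisable. By Lemma \ref{lem:one} there are bases $f,g$ and $f',g'$ with $\langle f,g\rangle_x=\langle f',g'\rangle_y=0$. Regard them as two pairs of points on the parameter line of $\PP$.

\emph{Step 1: the pairs are equal or disjoint.} Let $F$ be the matrix of $sf+tg$. Replacing $t$ by $-t$ changes $F^TF$ only by a scalar matrix. By Lemma \ref{lem:sing}, the finite set of singular members is therefore invariant under the involution of the parameter line that fixes $f$ and $g$. The same holds for $f',g'$.

If the pairs had exactly one common point, the product of these involutions would be parabolic. There would then be at most one singular member. This is impossible, because the Euler numbers of the singular fibres of a rational elliptic surface sum to $12$ and each is at most $10$.

We can therefore choose $n,d$ and $\eta\neq0$ so that the pairs are $n\pm d$ and $\eta n\pm d$. Thus \eqref{rel} holds with $\nu=\eta^2$, and $\nu=1$ exactly when the pairs are equal. In that case, rescaling $f$ lets us take $n$ to be any member other than $f$ and $g$, and we take it smooth.

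\emph{Step 2: the spectrum.} If $\nu=1$, taking traces gives $c=c'$, and we put $a=0$. Otherwise put $a=(c'-c)/(\nu-1)$. Let $b=a-c$, $E=A^TA-a$ and $E'=AA^T-a$. Then
\begin{equation}\label{EE}
B^TB=b+E,\quad BB^T=b+\nu E',\quad AE=E'A,\quad BE=\nu E'B .
\end{equation}
The matrices $E$, $E'$ and $\nu E'$ all have the same characteristic polynomial. So the eigenvalues $e_1,e_2,e_3$ of $E$ are permuted by multiplication by $\nu$.

If $\nu=1$, they are distinct because $n$ is smooth. If $\nu\ne1$ and they are not all zero, then $\nu$ has order $2$ or $3$. In that case they are distinct and, after relabelling and choosing the sign of $\eta$, they are as in the table.

When the eigenvalues are distinct, choose coordinates in which $E=E'=\diag(e_i)$. By \eqref{EE}, the matrix $A$ is diagonal, and $B$ maps the $i$th coordinate axis into the $\sigma(i)$th, where $e_{\sigma(i)}=e_i/\nu$. The equations $A^TA=a+E$ and $B^TB=b+E$ now give \eqref{nf}.

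\emph{Step 3: the nilpotent case does not occur.} It remains to exclude $\nu\neq1$ with $E$ and $E'$ nilpotent. By Lemma \ref{lem:sing}, both $n$ and $d$ are then singular.

A non-zero nilpotent symmetric $3\times3$ matrix has exactly one isotropic line in its kernel. In rank two the kernel is a line. In rank one the matrix is $vv^T$ with $v$ isotropic, and the line is $\C v$. So if $E\ne0$ and $E'\neq0$, Lemma \ref{lem:sing} shows that $n$ and $d$ are singular at the same point. Then every member of $\PP$ is singular.

Suppose $E=0$ and $E'\neq0$. By \eqref{EE}, neither $A$ nor $B$ is invertible, so $a=b=0$ and $A^TA=B^TB=0$. The images of $A$ and $B$ are then isotropic lines, and both equal the image of $E'$. Hence $n$ and $d$ have a common factor. The case $E\neq0=E'$ is symmetric.

Finally, suppose $E=E'=0$. Then each of $A,B$ is either a multiple of an orthogonal matrix or of the form $uv^T$ with $u,v$ isotropic. So $n$ and $d$ are squares of bilinear forms, and every member is singular at a base point. Each case contradicts the existence of a smooth member.
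\end{proof}

\begin{remark}
For $r=1$ the matrices of $n+d$ and $n-d$ are diagonal with product $a-b$. If $a\neq b$, each is proportional to the cofactor matrix of the other. This is the family of \cite{JK}, written in an orthonormal basis. For $r=2,3$, the constants $a,b,\varepsilon$ and the changes of coordinates again give nine parameters.
\end{remark}

\subsection{Seed involutions of arbitrary order}
We now return to the setting of \cite{JK}, where all four seed involutions come from one pair $f,g$. We no longer assume that the pencil has a smooth member.

\begin{dfn}\label{types}
A pair $f,g$ of biquadratics is \emph{admissible} if they are reduced and coprime. An admissible pair is called
\begin{enumerate}
\item[(i)] \emph{dual} if one of the two matrices is proportional to the cofactor matrix of the other;
\item[(ii)] \emph{separable} if each of $f,g$ is a function of $x$ times a function of $y$;
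\item[(iii)] \emph{homogeneous} if both curves are invariant under the same non-trivial one-parameter group of coordinate changes;
\item[(iv)] \emph{tetrahedral} if $f=h_1h_2$ and $g=h_3h_4$, where the $h_i$ arise as follows. Take four points $P_1,\dots,P_4$ with distinct $x$-coordinates and distinct $y$-coordinates that lie on no curve of bidegree $(1,1)$. Then $h_i$ is the bilinear form vanishing at the three points other than $P_i$.
\end{enumerate}
\end{dfn}

If the four points are $(0,0)$, $(\infty,\infty)$, $(1,1)$ and $(p,q)$, with $p,q\notin\{0,1\}$ and $p\ne q$, the tetrahedral pair is
\begin{equation}\label{tet}
\begin{aligned}
f&=\bigl((q-1)x-(p-1)y+p-q\bigr)\bigl((p-q)xy-q(p-1)x+p(q-1)y\bigr),\\
g&=(x-y)(qx-py).
\end{aligned}
\end{equation}
The two factors of $f$ are familiar from the Yang--Baxter map $F_I$ of \cite{ABS}. The base points of the pencil are the $P_i$, and at each of them $f$ or $g$ is smooth. By Bertini's theorem the pencil has a smooth member.

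\begin{lemma}\label{lem:hom}
Up to a change of coordinates and the exchange of $x$ and $y$, a homogeneous pair consists of two polynomials in $x-y$, or of two polynomials that are homogeneous for the weights $(1,1)$, or of two that are homogeneous for the weights $(1,2)$.
\end{lemma}

\begin{proof}
The stabiliser of the two curves is algebraic, so it contains an additive or a multiplicative subgroup. Suppose this subgroup fixed $y$. Its invariant curves would consist of horizontal lines and at most two vertical lines. Being reduced, $f$ and $g$ would both contain these vertical lines, which is impossible. So the subgroup moves $y$, and similarly it moves $x$.

In the additive case it is $(x,y)\mapsto(x+u,y+u)$ in suitable coordinates. In the multiplicative case it is a scaling with non-zero weights. The only reduced monomial is $xy$, so one of $f,g$ contains two monomials of equal weight. The ratio of the weights is then $\pm1$, $\pm2$ or $\pm\frac12$, and replacing $x$ by $1/x$ changes its sign.
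\end{proof}

\begin{thm}\label{thm:orders}
For an admissible pair, $\chi_x$ and $\chi_y$ are both constant if and only if the pair is dual, separable, homogeneous or tetrahedral.

Consequently, for reduced $f,g$ and $N,N'\geq2$, the maps $j_f\circ j_g$ and $k_f\circ k_g$ have orders $N$ and $N'$ exactly when the pair is of one of these types and
\[
\chi_x=\cos^2(\pi l/N),\qquad\chi_y=\cos^2(\pi l'/N'),\qquad \gcd(l,N)=\gcd(l',N')=1 .
\]
Every pair of orders $(N,N')\ne(2,2)$ is attained by a tetrahedral pair.
\end{thm}

\begin{proof}
Write $m=\langle f,g\rangle_x$, and let $A,B$ be the matrices of $f,g$.

\emph{Sufficiency.} For a dual pair, $A^TB$ and $AB^T$ are scalar, so $\chi_x=\chi_y=0$. The separable case is clear. For a homogeneous pair, $\chi_x$ and $\chi_y$ are invariant under a one-parameter group that moves both coordinates, so they are constant. For \eqref{tet}, expansion gives
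\begin{gather*}
D_f=(p-1)^2(p-q)^2(y-1)^2(y-q)^2,\qquad D_g=(p-q)^2y^2,\\
m=(p+1)(p-q)^2\,y(y-1)(y-q).
\end{gather*}
The pair is unchanged by $(x,p)\leftrightarrow(y,q)$, so
\[
\chi_x=\Bigl(\frac{1+p}{1-p}\Bigr)^2,\qquad\chi_y=\Bigl(\frac{1+q}{1-q}\Bigr)^2 .
\]
The values $p=-\tan^2(\pi/2N)$ and $q=-\cot^2(\pi/2N')$ give orders $N$ and $N'$, and $p\neq q$ unless $N=N'=2$.

By \eqref{res}, reduced $f$ and $g$ are coprime exactly when $\chi_x\neq1$ and $\chi_y\ne1$. So the second assertion follows from the first and Lemma \ref{lem:order}.

\emph{Necessity.} Let $\chi_x$ and $\chi_y$ be constant. By \eqref{res},
\begin{equation}\label{resy}
\Res_y(f,g)\propto D'_fD'_g .
\end{equation}
At a common zero of $f$ and $g$, the resultant vanishes, while $D'_f=f_y^2$ and $D'_g=g_y^2$. Hence
\begin{equation}\label{rule}
f_yg_y=0\quad\text{at every common zero of $f$ and $g$.}
\end{equation}
At points at infinity this is read in local coordinates.

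\emph{Step 1: $\chi_x=\chi_y=0$.} The symmetric parts of $A^TB$ and $BA^T$ are scalar, and their traces agree. So $A^TB=c+\Omega$ and $BA^T=c+\Omega'$, with $\Omega,\Omega'$ skew. Expanding $BA^TB$ and $AB^TA$ in two ways gives
\[
B\Omega=\Omega'B,\qquad A\Omega=\Omega'A .
\]
If $(\Omega',\Omega)\neq0$, both curves are invariant under the rotations $(e^{u\Omega'},e^{u\Omega})$, and the pair is homogeneous.

Otherwise $A^TB=BA^T=c$. If $c\neq0$, the pair is dual. If $c=0$, the ranks of $A$ and $B$ sum to at most $3$. If both are $1$, the pair is separable. If, say, $A$ has rank $2$, the columns of $B$ lie in $\ker A^T$ and its rows lie in $\ker A$. So $B$ is proportional to the cofactor matrix of $A$.

From now on we may assume $\chi_x\neq0$, by exchanging $x$ and $y$ if necessary. Then $D_fD_g\propto m^2$, so $D_f$ and $D_g$ have the same roots of odd multiplicity.

\emph{Step 2: $D_f$ and $D_g$ are not squares.} They have no common simple root. Indeed, at such a root $y_0$ the vectors $A\Y$ and $B\Y$ would be non-zero, isotropic and orthogonal. Both would then be proportional to $\X(x_0)$ for some $x_0$, and $(x_0,y_0)$ would be a common zero of $f$ and $g$. The derivative of $D_f$ at $y_0$ is a multiple of $f_y(x_0,y_0)$, and likewise for $g$. This contradicts \eqref{rule}.

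So each root of odd multiplicity is a triple root of $D_f$ or of $D_g$. There are at least two such roots, and a quartic has at most one triple root. After a change of $y$,
\[
D_f\propto y^3,\qquad D_g\propto y,\qquad m\propto y^2 .
\]
Write $A\Y=f_0+f_1y+f_2y^2$ and $B\Y=g_0+g_1y+g_2y^2$. The coefficients of $1$ and $y$ give $g_0\cdot g_1\neq0$ and
\[
f_0\cdot f_0=f_0\cdot g_0=g_0\cdot g_0=f_0\cdot f_1=f_0\cdot g_1+f_1\cdot g_0=0 .
\]
Thus $f_0=\lambda g_0$. Multiplying the last equation by $\lambda$ gives $\lambda^2g_0\cdot g_1=0$, so $f_0=0$. Now $f_1\cdot g_0=0$, and the coefficient of $y^2$ in $D_f$ gives $f_1\cdot f_1=0$. Hence $f_1\in\C g_0$.

The same argument at $y=\infty$, with $f$ and $g$ exchanged, gives $g_2=0$ and shows that $g_1$ and $f_2$ are proportional isotropic vectors. Choose $x$ so that $g_0$ and $g_1$ represent multiples of $x^2$ and $1$. Then $g$ is a combination of $x^2$ and $y$, and $f$ is a combination of $x^2y$ and $y^2$. The pair is homogeneous.

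\emph{Step 3: $D_f$ and $D_g$ are squares.} The roots $\xi_1,\xi_2$ of $f$ and $\xi_3,\xi_4$ of $g$ are then distinct elements of $\C(y)\cup\{\infty\}$. Their cross-ratio is constant, because $\chi_x$ is a non-constant rational function of it. Let $h_i$ be the irreducible form of bidegree $(1,\delta_i)$ defining the curve $x=\xi_i(y)$. Then
\[
f=h_1h_2\,u(y),\quad g=h_3h_4\,v(y),\qquad \delta_1+\delta_2\le2,\quad\delta_3+\delta_4\le2 .
\]
Some M\"obius map over $\C(y)$ takes the $\xi_i$ to four finite constants $z_i$. Write it as $U/V$, with $U,V$ coprime of bidegree $(1,\delta)$. Then
\[
U-z_iV=h_i\,w_i(y),\qquad \deg w_i=\delta-\delta_i .
\]
The form $W=\Res_x(U,V)$ has degree $2\delta$, and
\begin{equation}\label{W}
W\propto w_iw_j\,[ij]\quad(i\neq j),\qquad\text{where }[ij]=\Res_x(h_i,h_j).
\end{equation}
The $w_i$ are pairwise coprime because $U$ and $V$ are coprime. So their product divides $W$, and $2\delta\le\sum\delta_i\le4$. If $\delta=0$, the pair is separable. Two values of $\delta$ remain.

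\emph{The case $\delta=1$.} The pencil spanned by $U,V$ has at most two reducible members. Normalise one irreducible member to $x=y$ and another to $x=\lambda y$ or $x=y+1$. The pencil is then spanned by $x,y$ or by $x-y,1$. Every $h_i$ is invariant under the scalings in the first case and under the diagonal translations in the second.

Suppose that $f$, say, contains a horizontal line that is not invariant. Then $\delta_1+\delta_2\leq1$, so one of the first two members $U-z_iV$ is reducible. Hence $\delta_3=1$ or $\delta_4=1$, say $\delta_3=1$. The line meets $h_3=0$ at a point that is not a base point of the pencil spanned by $U,V$. This point lies on no other component of $fg$, so $f_yg_y\neq0$ there, contrary to \eqref{rule}. Thus all components are invariant, and the pair is homogeneous.

\emph{The case $\delta=2$.} Now $\delta_1+\delta_2=\delta_3+\delta_4=2$, the factors $u,v$ are constant, and $W\propto w_1w_2w_3w_4$. By \eqref{W}, $[ij]\propto w_kw_l$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. Up to relabelling there are three possibilities for $(\delta_1,\delta_2;\delta_3,\delta_4)$.

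(a) $(1,1;1,1)$. Each $w_l$ has a single root $y_l$, and these roots are distinct. The three curves $h_i$ with $i\neq l$ meet at a point $P_l$ on the line $y=y_l$, and $h_l(P_l)\neq0$. Any two of the $P_l$ lie on an irreducible curve of bidegree $(1,1)$, so their $x$-coordinates differ. A $(1,1)$ curve through all four points would coincide with every $h_l$. So the pair is tetrahedral.

(b) $(0,2;1,1)$. Here $D'_g$ is a square. The quartic $D'_f$ is $h_1^2$ times the discriminant of $h_2$ in $y$, whose roots are the two distinct critical values of $\xi_2$. So $D'_fD'_g$ is not a square. On the other hand,
\[
\Res_y(f,g)\propto h_1^2\,\Res_y(h_2,h_3)\Res_y(h_2,h_4).
\]
The roots of the last two factors, counted with multiplicity, are the images under $\xi_2$ of the roots of $[23]\propto w_1w_4$ and $[24]\propto w_1w_3$. Since $[12]\propto w_3w_4$, the map $\xi_2$ sends the roots of both $w_3$ and $w_4$ to $\xi_1$. The two factors are therefore proportional, and $\Res_y(f,g)$ is a square. This contradicts \eqref{resy}.

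(c) $(0,2;0,2)$. Take $\xi_1=0$ and $\xi_3=\infty$, so that $\xi_4=\lambda\xi_2$ with $\lambda\neq0,1$. Then $f\propto x\,h_2(x,y)$ and $g\propto h_2(x/\lambda,y)$, and $\Res_y(f,g)\propto x^4$. Let $D(x)$ be the discriminant of $h_2$ in $y$. By \eqref{resy}, $D(x)D(x/\lambda)\propto x^2$, so $D\propto x$. The critical values of $\xi_2$ are thus $0$ and $\infty$, and a change of $y$ gives $\xi_2=y^2$. The pair is $x(x-y^2)$, $x-\lambda y^2$, which is homogeneous.
\end{proof}

\section{Integrable maps}

\subsection{The three families}
Let $\Gamma$ be the group generated by the involutions \eqref{seeds}, and let $I=n/d$.

We use the formulae of Frobenius and Duistermaat \cite[\S2.5]{Du}, restated in \cite[\S3]{DR}. In our basis they read as follows. Equip a smooth curve $\X^TF\Y=0$ with the residue of $dx\wedge dy/\X^TF\Y$. Up to fixed rescalings, its Weierstrass model is $w^2=\det(F^TF-\lambda)$, with Weierstrass coordinate $\lambda-\frac13\tr F^TF$. The QRT map is the translation by the point with coordinates
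\begin{equation}\label{point}
\wp=c_1\tr F^TF,\qquad \wp'=c_2\det F,
\end{equation}
where $c_1,c_2$ are universal non-zero constants.

\begin{prop}\label{prop:group}
For the pencils of Theorem \ref{thm:three} the following hold.
\begin{enumerate}
\item[(i)] The involutions $j_1,j_2$ send $I$ to $1/I$, and $k_1,k_2$ send $I$ to $1/(\eta^2I)$. So every element of $\Gamma$ preserves $I^r+I^{-r}$.
\item[(ii)] $\Gamma$ has a normal abelian subgroup $\Lambda$ of fibrewise translations. The quotient is the Weyl group of type $A_1\times A_1$, $B_2$ or $G_2$, for $r=1,2,3$ respectively.
\item[(iii)] The maps $j_1\circ k_2$ and $j_2\circ k_1$ have order $2r$. If $r=2$, then $j_1\circ k_1$ and $j_2\circ k_2$ also have order $4$.
\end{enumerate}
Now let $r\in\{2,3\}$, and take any parameters in \eqref{nf} with $ab\varepsilon(a^r-b^r)\neq0$.
\begin{enumerate}
\item[(iv)] The pencil has a smooth member. Its singular fibres are $4I_1+4I_2$ if $r=2$, and $12I_1$ if $r=3$. The QRT map has infinite order and is not birationally conjugate to a QRT map of the family $r=1$.
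\item[(v)] If $r=3$, then $j_1\circ k_1$ and $j_2\circ k_2$ have order $3$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)--(iii). If $\langle f,g\rangle_x=0$, the half-turn $j_f$ preserves $dx\wedge dy/f$ and negates $dx\wedge dy/g$. So $\Gamma$ acts on the forms $dx\wedge dy/h$, $h\in\PP$, through linear maps of $\PP$. These \emph{linear parts} are
\[
j_1:n\leftrightarrow d,\quad j_2:n\leftrightarrow-d,\quad k_1:\eta n\leftrightarrow d,\quad k_2:\eta n\leftrightarrow-d .
\]
This gives (i). The linear parts of $j_1\circ k_1$ and $j_2\circ k_2$ are diagonal with eigenvalues $\eta^{\pm1}$. Those of $j_1\circ k_2$ and $j_2\circ k_1$ have eigenvalues $-\eta^{\pm1}$, and those of $i_1,i_2$ equal $-1$. So the linear parts form a dihedral group of order $4r$.

An element with linear part $1$ preserves each smooth fibre and its holomorphic form, so it is a translation. This proves (ii). An element with linear part $-1$ acts on each smooth fibre as $z\mapsto z_0-z$, so it is an involution and inverts $\Lambda$ by conjugation. The $r$th power of each map in (iii) has linear part $-1$, which proves (iii).

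(iv) Put $F=sA+tB$, where $A,B$ are the matrices of $n,d$. Let $\Pi=\prod_{i\le r}\alpha_i\beta_i$. Then $\Pi^2=(a^2-\varepsilon^2)(b^2-\varepsilon^2)$ if $r=2$, and $\Pi^2=(a^3+\varepsilon^3)(b^3+\varepsilon^3)$ if $r=3$. Define
\[
Q_\pm=\varepsilon^r(s^{2r}+t^{2r})+2\bigl(\Pi\pm(ab)^{r/2}\bigr)s^rt^r .
\]
Expanding the determinant, the characteristic polynomial of $F^TF-(as^2+bt^2)$ is
\begin{align*}
&(u-2\alpha_3\beta_3st)(u^2-Q_+)&&(r=2),\\
&u^3-3ab\,s^2t^2u-\varepsilon^3(s^6+t^6)-2\Pi s^3t^3&&(r=3).
\end{align*}
Its discriminant is proportional to $Q_+Q_-^2$ and $Q_+Q_-$ respectively.

The forms $Q_\pm$ are coprime because $ab\varepsilon\neq0$. A multiple root of one of them requires $\Pi=\pm\varepsilon^r\pm(ab)^{r/2}$ for some signs, and squaring this gives $a^r=b^r$. So their roots are simple. For $r=2$, only two eigenvalues coincide at a root of $Q_-$. The fibres are therefore as stated.

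By \cite{OS}, the torsion subgroup of the Mordell--Weil group has order at most $2$ for $4I_1+4I_2$, and is trivial for $12I_1$. The map $\phi$ is a non-trivial translation. For $r=2$,
\[
\det F=(\alpha_1\alpha_2s^2-\beta_1\beta_2t^2)(\alpha_3s+\beta_3t)
\]
is not identically zero, so by \eqref{point} $\phi$ does not have order $2$. Hence $\phi$ has infinite order in both cases.

A translation of infinite order on a rational elliptic surface has quadratic degree growth and preserves only one fibration \cite{Du,DF}. So a birational conjugacy would identify the elliptic surfaces. For $r=1$ the matrix $F$ is diagonal and the discriminant is a square, so there is no fibre of type $I_1$.

(v) Let $\psi=j_1\circ k_1$. The argument for $j_2\circ k_2$ is the same. We have $\psi^3\in\Lambda$. For $v\in\Lambda$ put
\[
S(v)=v\,(\psi v\psi^{-1})(\psi^2v\psi^{-2}).
\]
This defines an endomorphism of $\Lambda$.

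We first show that $S(\phi)=id$. Powers of $\psi$ identify the three curves with parameters $(\eta^is,\eta^{-i}t)$, $i=0,1,2$, together with their holomorphic forms. The three factors of $S(\phi)$ are the translations by the corresponding points \eqref{point}. Now
\[
\det F=\alpha_1\alpha_2\alpha_3s^3+\beta_1\beta_2\beta_3t^3,\qquad \tr F^TF=3(as^2+bt^2).
\]
For general $(s,t)$ the three points thus have equal $\wp'$ and distinct $\wp$. They are collinear, so their sum is zero.

Next, $i_1$ commutes with $j_1$, $i_2$ commutes with $k_1$, and $i_1=\phi i_2$. Therefore
\[
i_1\psi i_1=j_1\phi k_1\phi^{-1}=v\psi,\qquad v=(j_1\phi j_1)(\psi\phi^{-1}\psi^{-1}).
\]
Since $j_1\psi j_1=\psi^{-1}$, we get $S(v)=j_1S(\phi)j_1\,S(\phi)^{-1}=id$. Cubing gives $i_1\psi^3i_1=S(v)\psi^3=\psi^3$. But $i_1$ inverts $\Lambda$, so $\psi^6=id$. As $\Lambda$ is torsion-free by the proof of (iv), $\psi^3=id$.
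\end{proof}

\subsection{Algebraic entropy}
We need three published facts about birational maps of the plane.
\begin{enumerate}
\item[(E1)] A map that permutes the fibres of a fibration has zero entropy \cite{DF}.
\item[(E2)] Suppose a map fixes $y$ and acts on $x$ by a M\"obius map whose $\tr^2/\det$ is a non-constant function of $y$. Then its degrees grow linearly \cite{CD}, and it preserves no fibration other than $y$ \cite{DF}. We call such a map, in any birational coordinates, a \emph{twist along} that fibration.
\item[(E3)] A group that contains a twist along a fibration, and contains no element of positive entropy, preserves that fibration. See \cite[Theorem 6.6]{Ca} and the deduction in \cite[\S2]{Ur}.
\end{enumerate}

\begin{thm}\label{thm:entropy}
Let $f,g$ be an admissible pair, and let $G$ be the group generated by $j_f,j_g,k_f,k_g$. Every element of $G$ has zero algebraic entropy if and only if the pair is dual, separable or homogeneous.
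\end{thm}

\begin{proof}
For a dual pair, each generator sends $f/g$ to $-f/g$. For a separable pair, each generator is a M\"obius map of one coordinate. For a homogeneous pair, each generator commutes with the one-parameter group, and so permutes the fibres of $x-y$, $x/y$ or $x^2/y$ in the coordinates of Lemma \ref{lem:hom}. In all three cases (E1) applies.

Conversely, suppose that all elements of $G$ have zero entropy. Assume that $\chi_x$ is not constant. By Lemma \ref{lem:order}, $j_f\circ j_g$ is a twist along $y$. By (E3), the functions $y\circ k_f$ and $y\circ k_g$ do not depend on $x$. Neither do the fixed points of these M\"obius maps, which are the roots of $f$ and $g$ in $y$. So the pair is separable and $\chi_x$ is constant, a contradiction. The same argument applies to $\chi_y$.

By Theorem \ref{thm:orders} it remains to exclude the tetrahedral pairs \eqref{tet}. Put $w=x/y$. Both $j_g$ and $k_g$ act on $w$ as the M\"obius involution $\rho$ that fixes $1$ and $p/q$. Hence
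\[
j_g\circ k_g:(x,w)\mapsto\bigl(x\,w/\rho(w),\ w\bigr).
\]
The factor $w/\rho(w)$ is not constant, because the fixed points of $\rho$ are not $0$ and $\infty$. So $j_g\circ k_g$ is a twist along $h_3/h_4$. Relabelling the four points shows that $j_f\circ k_f$ is a twist along $h_1/h_2$. These fibrations are different, since their base points are $P_1,P_2$ and $P_3,P_4$ respectively. This contradicts (E2) and (E3).
\end{proof}

\begin{cor}\label{cor}
Let $f,g$ be reduced and span a pencil with a smooth member. Suppose that $j_f\circ j_g$ and $k_f\circ k_g$ have finite orders $N,N'\ge2$, not both equal to $2$. Then either the pair is separable and $G$ is finite, or it is tetrahedral and $G$ contains a map of positive entropy.
\end{cor}

\begin{proof}
Dual pairs have orders $(2,2)$, and for a separable pair $G$ is a product of two finite dihedral groups. By Theorems \ref{thm:orders} and \ref{thm:entropy}, we need only exclude homogeneous pairs.

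A polynomial of total degree at most two is singular at $(\infty,\infty)$. One with no terms of degree below two is singular at $(0,0)$. As $f$ and $g$ have no common singular point, Lemma \ref{lem:hom} leaves two pairs, up to scalings and exchanges:
\begin{align*}
f&=xy(x-y),& g&=x-\mu y,& \chi_x&=(2\mu-1)^2,& \chi_y&=(2/\mu-1)^2;\\
f&=y(y-x^2),& g&=y-\mu x^2,& \chi_x&=(1+\mu)^2/(4\mu),& \chi_y&=(2\mu-1)^2.
\end{align*}
Finite orders require $\chi_x,\chi_y\in[0,1)$. In both cases this forces $0<\mu<1$, and then $\chi_y>1$ in the first case and $\chi_x>1$ in the second.
\end{proof}

\begin{example}[Order three]
Taking $p=-\frac13$ and $q=-3$ in \eqref{tet} gives, up to constants,
\[
f=(3x-y-2)(2xy-3x+y),\qquad g=(x-y)(9x-y).
\]
Here $\chi_x=\chi_y=\frac14$, so $(j_f\circ j_g)^3=(k_f\circ k_g)^3=id$. The pencil is elliptic, and some word in the four involutions has positive entropy.
\end{example}

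\section{Discussion}

There are two natural ways to extend the construction of \cite{JK}. The first is to raise the order of $j_1\circ j_2$ and $k_1\circ k_2$. Theorem \ref{thm:orders} shows that this is possible for all orders, but Corollary \ref{cor} shows that on elliptic pencils it never yields an infinite group of integrable maps. The second is to keep order two and let the two QRT involutions factorise through different pairs of curves. This does give integrable maps, and Theorem \ref{thm:three} describes all of them. Only three families arise, because the eigenvalues of a $3\times3$ matrix must be permuted by multiplication by $\eta^2$.

Some questions remain. We have not classified factorisations of $i_1$ whose factors move $y$, nor factorisations through two different pairs of curves in a pencil with no smooth member. Also, the relations \eqref{rel} make sense for matrices of any size, where they define reflections on a product of two quadrics. We do not know whether the analogues of the families $r=2,3$ are integrable there.

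\end{document}
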